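# Stokes waves or hollow vortices: classical solutions of the gravity Bernoulli problem with prescribed parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriventsov and Weiss obtained non-flat weak solutions of the periodic gravity Bernoulli problem on an explicit parameter region, assuming a compactness theorem that they do not prove. We prove unconditionally that on the whole region there is a solution whose free boundary is a single embedded analytic curve, apart from at most one Stokes corner. It is a Stokes wave or a periodic row of hollow vortices. We also obtain solutions on a strictly larger region, show that the vortex alternative cannot be omitted, and show that the hypothesis is necessary up to the value of one constant.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $A,B>0$. We seek $u\ge0$ on $\mathbb T\times[0,\infty)$ with
$$
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|^2=A-By\ \text{ on }\partial\{u>0\},\qquad u(\cdot,0)=1. \tag{1.1}
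$$
Thus period, flux, gravity and Bernoulli constant are all prescribed. The associated energy is
$$E[u]=\int |\nabla u|^2+\chi_{\{u>0\}}(A-By)_+ .$$
Put
$$h=A/B,\qquad \mu=A^3/B^2=Bh^3 .$$
If $\mu>27/4$, the equation $Y^2(A-BY)=1$ has two positive roots $Y_-<2h/3<Y_+<h$. They give the flat solutions $(1-y/Y_\pm)_+$. Define
$$D=4\pi(h-Y_+)\coth(2\pi Y_+).$$
The ratio $Y_+/h$ depends only on $\mu$. Hence, for fixed $\mu$, $D$ increases with $h$, from the limit $2(h-Y_+)/Y_+<1$ to $\infty$. Since $h-Y_+=1/(BY_+^2)$, we also have
$$\mu D>4\pi h\coth(2\pi h). \tag{1.2}$$

### Previous results

The hypothesis of Kriventsov and Weiss [KW] is exactly
$$\mu>27/4,\qquad D<1. \tag{1.3}$$
Their main theorem gives a domain variation critical point of $E$ that depends on $x$. Their second theorem gives one that is even and monotone on a half period. Its free boundary may have several components, and regularity is obtained for only one of them. That component may have a cusp at which other components accumulate. Both theorems rest on a weighted compactness theorem whose proof is deferred [KW, Remark 2.3]. The recent regularity theory in [DYZ] concerns stagnation points and does not address these possibilities.

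The classical theory [Kr, KN2, AT] produces families of Stokes waves along which some parameter is left free. Kozlov and Lokharu [KL] fix $\mu$ and let the period vary. For $\mu$ near $27/4$ their curve tends to a solitary wave, and so covers (1.3). For $\mu>8$ it approaches an extreme wave of finite period, and their result does not provide a given period. With gravity, small hollow vortices beneath solitary waves were constructed in [CVWW]. I know of no earlier result giving classical solutions throughout (1.3).

### Results

A **regular solution** is a Lipschitz function $u:\mathbb T\times[0,\infty)\to[0,1]$ that solves (1.1), is even in $x$, is nonincreasing in $x\in[0,\frac12]$, and has one of three forms.

* **Smooth wave.** $\{u>0\}=\{y<\eta(x)\}$, where $\eta$ is real-analytic, $0<\eta<h$, and $\eta'<0$ on $(0,\frac12)$.
* **Extreme wave.** The same, except that $\eta(0)=h$ and $\eta$ is only required to be continuous at $x=0$.
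* **Vortex row.** $\{u=0\}$ is a closed Jordan domain $K\subset(0,1)\times(0,h)$ with real-analytic boundary, and $y$ is strictly monotone along each half of $\partial K$.

The Bernoulli condition is required classically, except at the crest of an extreme wave. That crest is a corner of $120^\circ$ by [VW] and the inequality $p<0$ in Lemma 5; we do not use this fact. *Stokes wave* means smooth or extreme wave. Every regular solution has minimal period $1$.

Regular solutions are domain variation critical points in the sense of [KW]. Indeed, $u$ converges exponentially to a constant as $y\to\infty$, so its energy is finite. The first variation along a vector field $\Phi$ equals $\int_{\partial\{u>0\}}(A-By-|\nabla u|^2)\,\Phi\cdot n=0$. At an extreme crest, cutting $\Phi$ off in a disc of radius $\varepsilon$ changes the variation by $O(\varepsilon)$, because $\nabla u$ is bounded.

**Theorem 1.** *If $\mu>27/4$ and $D<1$, there is a regular solution.*

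This contains both main theorems of [KW]. It removes their dependence on the deferred compactness theorem, and it gives a solution with no cusps and no additional free boundary components.

**Theorem 2.**

*(a) If $\mu\ge10^5$ and $D\le1.01$, there is a vortex row. If moreover $D>1$, there is also a smooth wave.*

*(b) More generally, the conclusions of (a) hold at $(\mu,h)$ whenever $\mu>\mu_0:=(2^{1/3}+4^{1/3})^3\approx23.1$ and there is no extreme wave with parameters $(\mu,h')$, $0<h'\le h$.*

*(c) There is a vortex row, and there is no Stokes wave, if*
$$4\pi h\coth(2\pi h)<(\mu^{1/3}-4^{1/3})^3. \tag{1.4}$$

By (1.2), condition (1.4) holds whenever $D\le(1-(4/\mu)^{1/3})^3$. For large $\mu$ this is nearly all of the range $D<1$. One example is $A=10$, $B=1$.

**Theorem 3.** *If there is a regular solution, then $\mu>27/4$ and $D<2+3\pi$.*

For Stokes waves, the bound $\mu>27/4$ is due to [KN1], and a lower bound on the period depending on $\mu$ is in [KL].

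**Remarks.** Our proof uses degree theory in conformal variables. It does not show that the particular min-max solution of [KW] is regular. The constant $1.01$ is not optimized.

Lemma 5.2 and Corollary 5.3 of [KW] assert that the min-max solution vanishes for $y\ge h$. Their proof treats $|\nabla u|^2-(A-By)_+$ as subharmonic in the fluid, which fails on the line $y=h$. We do not use those assertions. Theorem 2(c) shows that vortex rows cannot be dropped from Theorem 1.

### Method

Topological methods for Nekrasov's equation go back to [Kr, KN2]. We extend that equation by inserting a Blaschke factor into the complex velocity. This opens a vertical channel of fluid, of width $\lambda\in[0,1]$, above the crest. The value $\lambda=0$ gives waves. At $\lambda=1$ neighbouring channels merge, and the air closes up into a vortex. We show that this homotopy can lose compactness only at an extreme wave, and that the vortex is automatically embedded.

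We freely use the Leray–Schauder degree, Hopf's lemma, and the maximum principle for bounded subharmonic functions with finitely many exceptional boundary points. We also use two regularity facts.

* If the real part of a holomorphic function has $C^{k,\alpha}$ boundary values on a segment, then the function is $C^{k,\alpha}$ up to that segment, with local estimates (Privalov–Schauder).
* If $u$ is harmonic and smooth up to a smooth curve on which $u=0$ and $|\nabla u|^2=A-By>0$, then the curve is analytic [KiN].

## 2. An extended Nekrasov equation

For $T>0$ write $\zeta=s+it$, $\Sigma=\{|t|<T\}$ and $R=(0,\pi)\times(0,T)$. We call the four open sides of $R$ the *bed*, *top*, *left side* and *right side*. Put $\langle g\rangle_t=\frac1\pi\int_0^\pi g(s+it)\,ds$.

Every function $W$ below is holomorphic in $\Sigma$, even, $2\pi$-periodic, positive on the real axis, and zero-free in $R$. It is therefore real on the left and right sides. In $R$ write $W=qe^{i\theta}$, with $\theta=0$ on the bed, and define $f=x+iy$ by
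$$f'=\frac1{TW},\qquad f(0)=0 .$$
The Cauchy–Riemann equations read
$$
x_s=y_t=\frac{\cos\theta}{Tq},\qquad x_t=-y_s=\frac{\sin\theta}{Tq},\qquad (\log q)_s=\theta_t,\qquad(\log q)_t=-\theta_s. \tag{2.1}
$$
If $f$ is injective, then $u=(1-t/T)\circ f^{-1}$ is harmonic and $W=-(u_y+iu_x)\circ f$. Bernoulli's condition $q^2=A-By$ holds on the top exactly when it holds at $\pi+iT$ and, on the top,
$$
(q^3)_s=\frac{3B}{2T}\sin\theta,\qquad\text{equivalently}\qquad\theta_t=\frac{B\sin\theta}{2Tq^3}. \tag{2.2}
$$

### The Blaschke factor

For $0<a<1$ let
$$
M(\zeta)=\prod_{n\in\mathbb Z}\frac{C_n(\zeta)-a}{C_n(\zeta)+a},\qquad C_n(\zeta)=\cosh\frac{\pi(\zeta-2\pi n)}{2T},\qquad b=\frac{2T}\pi\arccos a .
$$
For $a\le0$ put $M\equiv1$ and $b=T$.

We have $\operatorname{Re}C_n>0$ in $\Sigma$ and $\operatorname{Re}C_n=0$ on $\partial\Sigma$. So $M$ is holomorphic near $\overline\Sigma$, and each factor has modulus at most $1$, with equality on $\partial\Sigma$. For $a>0$ the zeros of $M$ in $\overline\Sigma$ are the simple zeros $\pm ib+2\pi\mathbb Z$.

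In $R$, the bounded harmonic function $\arg M$ equals $\pi$ on the left side above $ib$. It vanishes on the rest of the left side, on the bed and on the right side. Its normal derivative vanishes on the top. Hence $0\le\arg M\le\pi$. As $a\downarrow0$, $M\to1$ locally uniformly on $\overline R\setminus\{iT\}$.

### The map $\mathcal F$

The unknown is
$$\xi=(\vartheta,T,\nu,a)\in\mathcal O:=L^2(0,\pi)\times(0,\infty)\times(0,\infty)\times(-\infty,1).$$
Let $S=\sin$ on $[0,\pi]$ and $S=0$ elsewhere. Define
$$
\rho(s)=\Big(\nu^3+\frac{3B}{2T}\int_0^sS(\vartheta)\Big)^{1/3},\qquad \log\rho=\sum_{j\ge0}c_j\cos js,\qquad G(\zeta)=\sum_{j\ge0}c_j\frac{\cos j\zeta}{\cosh jT},
$$
and set $W=Me^G$. On the top,
$$q=\rho,\qquad\theta=\arg M-\sum_{j\ge1}c_j\tanh(jT)\sin js. \tag{2.3}$$
On the other three sides $\theta=\arg M$.

For $\lambda\in[0,1]$ define $\mathcal F_\lambda=(F_0,F_1,F_2,F_3):\mathcal O\to L^2(0,\pi)\times\mathbb R^3$ by
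$$
\begin{aligned}
F_0&=\vartheta-\theta(\cdot+iT), & F_1&=\tfrac12-x(\pi),\\
F_2&=\rho(\pi)^2+By(\pi+iT)-A,\qquad & F_3&=\frac{1-\lambda}2-\int_0^\pi\frac{\cos\vartheta}{T\rho}\,ds+\min(a,0).
\end{aligned}
$$
The function $\log\rho\in H^1(0,\pi)$ depends continuously on the data. It stays bounded when $T,\nu,B$ range over compact subsets of $(0,\infty)$. By bounded convergence, $\arg M(\cdot+iT)\in L^2$ is continuous in $(T,a)$, including at $a=0$. Thus $\mathrm{Id}-\mathcal F_\lambda$ is jointly continuous in $(\xi,A,B,\lambda)$, and it is compact when the scalar variables range over compact sets.

If $a>0$, then $W$ is positive on the left side below its simple zero $ib$. So near $ib$,
$$f=-ir\log(\zeta-ib)+\text{holomorphic},\qquad r>0. \tag{2.4}$$
On the left side, therefore, $x=0$ below $ib$ and $x=\pi r$ above $ib$. Put $r=0$ if $a\le0$. If $F_0=F_1=0$, then $x=\frac12$ on the right side, and integrating $x_s$ along the top gives
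$$F_3=\pi r+\min(a,0)-\lambda/2. \tag{2.5}$$

**Lemma 4.** *Let $\mathcal F_\lambda(\xi)=0$ with $\lambda\in[0,1]$.*

1. *We have $a\ge0$ and $r=\lambda/(2\pi)$. In particular, $a>0$ if and only if $\lambda>0$.*
2. *$W$ is smooth and nonzero up to the line $t=T$, and $q^2=A-By$ on the top.*
3. *Either $\theta\equiv0$, or $0<\theta<\pi$ in $R$ and on the top.*
4. *The speed $q$ is nondecreasing in $s$ on the bed and on the top. It is nondecreasing in $t$ on the right side and on the left side above $ib$. It is nonincreasing in $t$ on the left side below $ib$.*
5. *In $R$ we have $y_s\le0\le x_t$, $y\ge0$, and $q\le\sqrt A\,|M|$.*

*Proof.* Part 1 follows from (2.5).

Since $\log\rho$ is Lipschitz, $\vartheta$ is Hölder continuous on $[0,\pi]$. Its endpoint values lie in $\{0,\pi\}$, where $S$ vanishes. So the even periodic extension of $\log\rho$ is $C^{1,\alpha}$, and $G\in C^{1,\alpha}(\overline\Sigma)$. On the top,
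$$\theta_t=\frac{B\,S(\theta)}{2Tq^3}.$$
If $\theta$ is nonconstant, Hopf's lemma excludes a global maximum $\ge\pi$ or a global minimum $\le0$ on the top, since $\theta_t=0$ at such a point. On the other sides $\theta\in\{0,\pi\}$. This proves part 3.

Hence $S(\theta)=\sin\theta$, so (2.2) holds. Together with $F_2=0$, this gives Bernoulli's condition. By symmetry, $(q^3)_s=\frac{3B}{2T}\operatorname{Im}W/|W|$ on the whole line $t=T$. Bootstrapping gives part 2.

Part 4 follows from (2.1) and (2.2), because $\theta$ takes its extreme values on the bed and on the two lateral sides.

The signs in part 5 follow from (2.1) and the positivity of $y$ on the right side. Finally, $\rho^2=A-By\le A$, so $|e^G|\le\sqrt A$. ∎

We call a zero with $\theta\equiv0$ *flat*. For $\mu>27/4$, the flat zeros occur only at $\lambda=0$, and they are
$$\xi_\pm=(0,\,2\pi Y_\pm,\,1/Y_\pm,\,0).$$

## 3. From zeros to regular solutions

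Call $(T,W)$ a **conformal wave** if the following hold.

* $W$ is bounded and zero-free in $\Sigma$, and $0\le\theta\le\pi$, $\theta\not\equiv0$ in $R$.
* $f$ is continuous on $\overline R$, and $x(\pi)=\frac12$.
* $W$ is smooth and nonzero up to $\{t=T,\ s\notin2\pi\mathbb Z\}$, and $q^2=A-By$ there.
* Either $W$ is also smooth and nonzero at $iT$, or $f(iT)=ih$.

Every non-flat zero of $\mathcal F_0$ gives a conformal wave. Parts 3–5 of Lemma 4 hold for all conformal waves, with $M=1$, $b=T$ and the same proofs.

The next lemma uses the classical pressure argument against overhanging; see [Sp, Va].

**Lemma 5.** *Every conformal wave defines a Stokes wave, which is extreme exactly when $f(iT)=ih$. Every Stokes wave arises in this way.*

*Proof.* The function $p=q^2+By-A$ is bounded, periodic and subharmonic in $0<t<T$. It vanishes on the top, and $p_t=B/(Tq)>0$ on the bed. Hence $p<0$ inside. Hopf's lemma gives, on the top,
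$$0<\tfrac12p_t=\frac{B\cos\theta}{2Tq}-q^2\theta_s. \tag{3.1}$$
Thus $\theta_s<0$ at every point of the top where $\theta\ge\pi/2$.

Suppose $\theta(s_1+iT)\ge\pi/2$. Then $\theta(s+iT)>\pi/2$ for $0<s<s_1$, so $x(s_1+iT)<x(iT)=0$. This contradicts $x_t\ge0$ and $x(s_1)>0$. Hence $0<\theta<\pi/2$ on the top.

The top is therefore mapped onto a graph $y=\eta(x)$, $0<x<\frac12$, with $\eta'<0$. So $f$ maps $\partial R$ bijectively onto a Jordan curve, and it maps $R$ conformally onto the interior. Reflect $u=(1-t/T)\circ f^{-1}$ evenly and extend it by zero. The result is Lipschitz because $q$ is bounded, and it is a Stokes wave.

Conversely, the fluid region of a Stokes wave is the conformal image of a cylinder $(\mathbb R/2\pi\mathbb Z)\times(0,T)$. The map $f$, normalized by $f(0)=0$, respects the reflection symmetry. It is continuous up to the boundary, and smooth with $f'\ne0$ up to its analytic part. Uniqueness for the Dirichlet problem gives $u\circ f=1-t/T$. Then $W=1/(Tf')$, extended by reflection across the bed, is bounded, and $\operatorname{Im}W=-u_x\circ f\ge0$ in $R$. So $(T,W)$ is a conformal wave. ∎

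For $\lambda=1$ the function $p$ is unbounded above, and this argument fails. The danger is that the two halves of the vortex boundary touch or cross. The next lemma excludes this.

**Lemma 6.** *Every zero of $\mathcal F_1$ defines a vortex row.*

*Proof.* Put $X=\frac12-x$ and $Z=h-y$. Then $X$ vanishes on the right side and on the left side above $ib$. In particular it vanishes at both ends of the top. We claim that $X>0$ on the top.

If not, the restriction of $X$ to the top has a nonpositive minimum at an interior point $\zeta_0$. By (2.1), $\theta(\zeta_0)=\pi/2$ and
$$0\le X_{ss}(\zeta_0)=\frac{\theta_s(\zeta_0)}{Tq(\zeta_0)}. \tag{3.2}$$

Map $R$ conformally onto the strip $\{\tau+i\omega:0<\omega<\pi/2\}$, sending $iT$, $\zeta_0$, $\pi+iT$ to $-\infty$, $i\pi/2$, $+\infty$. The top becomes the upper line. The left side, the bed and the right side become the real axis, in that order. Let $\alpha\in\mathbb R$ be the image of $ib$.

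With $Z_0=Z(\zeta_0)>0$, consider the bounded harmonic function
$$v=\pi-\theta-\frac X{2Z_0}.$$
Its trace $v_0$ on the real axis vanishes on $(-\infty,\alpha)$. On $(\alpha,\infty)$ we have $\theta=0$ and $X$ is nonincreasing, so $v_0$ is nondecreasing there.

On the upper line $q^2=BZ$. The Cauchy–Riemann equations give $\theta_\omega=Z_\tau/(2Z)$ and $X_\omega=-Z_\tau$ there. Therefore
$$v_\omega=g'(\tau),\qquad g=\frac12\Big(\frac Z{Z_0}-1-\log\frac Z{Z_0}\Big)\ge0,\qquad g(0)=g'(0)=0 .$$
The function $g$ and its derivatives are bounded, since $e^{\pm(\tau+i\omega)}$ are regular conformal coordinates at the two upper corners of $R$.

The bounded solution of this mixed boundary problem is unique, by even reflection across the upper line. Its upper trace is
$$
v(\tau+i\pi/2)=\frac1\pi\int_{\mathbb R}\frac{v_0(\sigma)}{\cosh(\sigma-\tau)}\,d\sigma+\frac1\pi\int_0^\infty\frac{g(\tau+\sigma)-g(\tau-\sigma)}{\sinh\sigma}\,d\sigma .
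$$
These are the operators with Fourier multipliers $1/\cosh(\pi k/2)$ and $i\tanh(\pi k/2)$, as given by separation of variables.

Let $c$ be the mean of $\tanh\sigma$ over $(\alpha,\infty)$ with weight $1/\cosh\sigma$. Since $\int_\alpha^\infty\tanh\sigma/\cosh\sigma\,d\sigma=1/\cosh\alpha$, we have $0<c<1$. Differentiate the trace formula at $\tau=0$ and integrate by parts, using the double zero of $g$. This gives
$$
\pi\,(v_\tau-cv)(i\pi/2)=\int_\alpha^\infty v_0(\sigma)\frac{\tanh\sigma-c}{\cosh\sigma}\,d\sigma+\int_{\mathbb R}g(\sigma)\frac{\cosh\sigma-c\sinh\sigma}{\sinh^2\sigma}\,d\sigma .
$$
The second integrand is nonnegative. In the first integral we may subtract the constant $v_0(\operatorname{artanh}c)$ from $v_0$, by the choice of $c$. That integrand then becomes nonnegative too.

At $i\pi/2$ we have $v\ge\pi/2$ and $X_\tau=0$. Hence $-\theta_\tau=v_\tau\ge c\pi/2>0$ there. This contradicts (3.2) and proves the claim.

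Since $x_t\ge0$, we now have $0<x<\frac12$ on the top. Along the top, $y$ decreases strictly from $h-\nu^2/B$ to a positive value. The left side below $ib$ is mapped onto the ray $\{x=0,\ y>0\}$. The part above $ib$ is mapped onto $\{x=\frac12,\ y>y(iT)\}$. Thus $f(\partial R)$ is a Jordan curve on the Riemann sphere.

Because $\operatorname{Im}f'<0$ on the convex set $R$, the map $f$ is injective. Since $x$ is bounded, $f(R)$ is the half-strip $(0,\frac12)\times(0,\infty)$ minus the region between the image of the top and the line $x=\frac12$.

On the vertical parts of the boundary $u_x=0$, so $u$ extends harmonically by even reflection. Extend it by zero to the enclosed set $K$. The curve $\partial K$ is smooth, including at its two points on $x=\frac12$, because $W$ is smooth and nonzero on the whole line $t=T$. It is therefore analytic. Finally, $|\nabla u|\le\sqrt A$, and $u_x\le0$ for $0<x<\frac12$. ∎

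## 4. Compactness

**Lemma 7.** *Let $\xi_n$ be zeros with parameters $(A_n,B_n,\lambda_n)\to(A,B,\lambda)$, where $A,B>0$ and $\lambda_n\in[0,1]$. Then either a subsequence converges in $\mathcal O$, or there is an extreme wave with parameters $(A,B)$.*

*Proof.* **Step 1: bounds on $T$ and $a$.** We omit the index $n$. The equation $F_1=0$ says that $\langle1/q\rangle_0=T/(2\pi)$. Hence $T\ge2\pi/\sqrt A$. By Jensen's inequality, $\langle\log q\rangle_0\ge\log(2\pi/T)$.

The means $\langle y\rangle_t$ and $\langle\log q\rangle_t$ are continuous in $t$. By (2.1),
$$
\frac d{dt}\langle y\rangle_t=\frac{1-\lambda\mathbf 1_{t>b}}{2\pi},\qquad \frac d{dt}\langle\log q\rangle_t=\mathbf 1_{t>b}. \tag{4.1}
$$
Since $y\le h$ on the top, the first identity gives $b\le2\pi h$. The second gives
$$\log(2\pi/T)+T-b\le\langle\log q\rangle_T\le\tfrac12\log A. \tag{4.2}$$
Thus $T$ is bounded above.

On the bed, $q\le\sqrt A\,M\le\sqrt A\,(\cosh\frac{\pi s}{2T}-a)$. Therefore
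$$\int_0^\pi\frac{ds}{\cosh\frac{\pi s}{2T}-a}\le\frac{T\sqrt A}2,$$
which keeps $a$ away from $1$. Also $\nu\le\sqrt A$.

Pass to a subsequence with $T_n\to T>0$, $a_n\to a\in[0,1)$ and $\nu_n\to\nu\ge0$. If $\nu>0$, the compactness of $\mathrm{Id}-\mathcal F_\lambda$ gives a convergent subsequence. Assume from now on that $\nu=0$.

**Step 2: convergence of $G_n$.** The functions $\rho_n^3$ are uniformly Lipschitz. So we may assume that $\rho_n\to\rho$ uniformly, where $\rho$ is nondecreasing, $\rho^3$ is Lipschitz, and $\rho(0)=0$.

We have $|\operatorname{Im}G_n|=|\theta_n-\arg M_n|\le\pi$. By (2.3), (4.2) and Parseval's identity, $\log\rho_n$ is bounded in $L^2$. Fatou's lemma and monotonicity then give $\rho>0$ on $(0,\pi]$. Moreover $\log\rho_n\to\log\rho$ in $L^1$, with uniform Lipschitz bounds away from $s=0$.

Define $G$ from $\rho$ as in Section 2. The local Hölder estimates show that $G_n\to G$ locally uniformly on $\overline R\setminus\{iT\}$. Here the rectangles are identified by rescaling $t$.

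**Step 3: $a=0$.** Otherwise $b<T$. For $b<t<T$ and large $n$, Lemma 4(4) gives $|W_n(it)|\le\nu_n\to0$. But $W_n(it)\to M(it)e^{G(it)}\ne0$, a contradiction.

**Step 4: the limit.** Now $W_n\to W=e^G$ and $f_n\to f$ locally uniformly on $\overline R\setminus\{iT\}$. The limit satisfies $|W|\le\sqrt A$, $0\le\theta\le\pi$, $x(\pi)=\frac12$, and Bernoulli's condition on the top. Bootstrapping gives smoothness up to $t=T$ for $s\notin2\pi\mathbb Z$. Since $\rho$ is nonconstant, $\theta\not\equiv0$.

It remains to control $f$ at $iT$. By (2.4), the function $y_n+\frac{\lambda_n}{2\pi}\log|M_n|$ extends to an even periodic harmonic function in $0<t<T_n$, with no singularity at $ib_n$. Its boundary values are at most $h_n$. Hence
$$0\le y_n\le h_n-\frac{\lambda_n}{2\pi}\log|M_n| .$$
In the limit, $0\le y\le h$. So $y$ is the bounded harmonic function with boundary values $0$ on the bed and $h-\rho^2/B$ on the top. These data are $C^{2/3}$. Therefore $f$ is Hölder continuous on $\overline R$, and $f(iT)=ih$. By Lemma 5, the limit is an extreme wave. ∎

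## 5. The degree and the proof of Theorem 1

Suppose that no extreme wave exists for any $(A,B)$ on some compact path, which may be a single point. By Lemma 7, the zeros over that path, for all $\lambda\in[0,1]$, form a compact subset of $\mathcal O$. The Leray–Schauder degree $\deg\mathcal F_\lambda$, computed on a small neighbourhood of this set, is therefore defined. **It is independent of $\lambda$ and constant along the path.**

**Lemma 8.** *Let $\mu>27/4$. Then $\xi_-$ is an isolated zero of $\mathcal F_0$ of index $1$. If $D\ne1$, then $\xi_+$ is also isolated. Its index is $-1$ if $D>1$, and $0$ if $D<1$.*

*Proof.* Put
$$\beta(\xi)=\frac{B\tanh T}{2T\nu^3}.$$
Since $BY_\pm^3=Y_\pm/(h-Y_\pm)$, we have $BY_-^3<2<BY_+^3$. It follows that $\beta(\xi_-)<1$ and $\beta(\xi_+)=1/D$.

If $a=0$ and $F_0=0$, then (2.3) and the inequality $\tanh jT\le j\tanh T$ give
$$\|\vartheta\|_2\le\tanh T\,\|(\log\rho)'\|_2\le\beta(\xi)\,\|\vartheta\|_2. \tag{5.1}$$

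*A flat zero with $\beta<1$.* Perform three successive homotopies.

1. Deform $F_3$ linearly to $a$. By (2.5), $F_3$ has the sign of $a$ wherever $F_0=F_1=0$, so the zero set does not change.
2. Replace $a$ by $\sigma a$ in $F_0,F_1,F_2$, and decrease $\sigma$ from $1$ to $0$.
3. Replace $S$ by $\sigma S$, and decrease $\sigma$ from $1$ to $0$.

Throughout, every nearby zero has $a=0$ and satisfies (5.1), so it has $\vartheta=0$. The equations $F_1=F_2=0$ then show that it is the given flat zero. The final map is
$$\Big(\vartheta,\ \frac12-\frac\pi{T\nu},\ \nu^2+\frac B\nu-A,\ a\Big).$$
Its index is the sign of $2\nu-B/\nu^2$. This sign is $+1$ at $\xi_-$ and $-1$ at $\xi_+$.

*The zero $\xi_+$ when $D<1$.* Suppose that non-flat zeros $\xi_n$, with arbitrary $\lambda_n\in[0,1]$, converge to $\xi_+$. Since $\beta(\xi_+)>1$, we can fix $\varepsilon>0$ so small that $m=\pi/(\pi-\varepsilon)$ satisfies
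$$m\coth(mT)<\frac B{2T\nu^3}\qquad\text{at }\xi_+.$$
On the part $s\ge\varepsilon$ of the top, $\theta_n\to0$ and $q_n\to\nu$ uniformly.

Apply Green's identity on $(\varepsilon,\pi)\times(0,T_n)$ to $\theta_n$ and $\varphi=\sin(m(\pi-s))\sinh(mt)$. Both functions vanish on the bed and on the right side. On $s=\varepsilon$ we have $\varphi=0$, $\varphi_s\ge0$ and $\theta_n\ge0$. Using (2.2), we obtain
$$\int_\varepsilon^\pi\Big(\frac{B\sin\theta_n}{2T_nq_n^3}-m\coth(mT_n)\,\theta_n\Big)\varphi\,\Big|_{t=T_n}ds\le0 .$$
For large $n$ the integrand is positive, because $\theta_n>0$ on the top. This is a contradiction.

So a small closed ball about $\xi_+$ contains no other zero of $\mathcal F_0$, and no zero of $\mathcal F_\lambda$ for $\lambda>0$. Homotopy in $\lambda$ shows that the index is $0$. ∎

**Proof of Theorem 1.** Suppose there is no Stokes wave. Then the degree is defined. By Lemma 5, the only zeros of $\mathcal F_0$ are $\xi_\pm$. Lemma 8 gives
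$$\deg\mathcal F_1=\deg\mathcal F_0=1+0=1 .$$
So $\mathcal F_1$ has a zero, and Lemma 6 gives a vortex row. ∎

## 6. Bounds for Stokes waves and the proof of Theorem 2

Consider any Stokes wave in conformal form. Let $q_0$ be the speed at the crest, so that $q_0=0$ for an extreme wave. Put
$$q_1=q(\pi+iT),\qquad y_1=y(\pi+iT),\qquad q_*=q(\pi),\qquad\bar q=\langle q\rangle_0 .$$
By Lemma 4(4), $q_*$ is the largest speed on the bed and the smallest speed on the right side. We have
$$\langle y\rangle_T=\langle1/q\rangle_0=\frac T{2\pi},\qquad y_1=\int_0^T\frac{dt}{Tq(\pi+it)} .$$
Consequently
$$\frac1h\le\frac{2\pi}T\le\bar q\le q_*\le\frac1{y_1}\le q_1. \tag{6.1}$$

The next lemma expresses conservation of the flow force; compare [Lo].

**Lemma 9.** $y_1\ge h\,(1-(4/\mu)^{1/3})$.

*Proof.* By (2.2), on the top
$$(q^4)_s=\frac{2B}T\operatorname{Im}W. \tag{6.2}$$
The imaginary part of $\oint_{\partial R}W\,d\zeta=0$ therefore gives
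$$\frac T{2B}(q_1^4-q_0^4)=\int_0^T\big(q(\pi+it)-q(it)\big)\,dt\le T(q_1-q_0).$$
Since $q_1>q_0$, it follows that $q_1^3\le2B$. Thus $h-y_1=q_1^2/B\le(4/B)^{1/3}=h(4/\mu)^{1/3}$. ∎

The mean of $W$ over a period of the line $t=T$ is $\bar q$. Its variance there is $V=\langle q^2\rangle_T-\bar q^2$. Put
$$N(\sigma)=\frac{\pi}{16T^2\sinh^2(\pi\sigma/4T)},\qquad\kappa=4\pi\inf_\sigma\sum_{n\in\mathbb Z}N(\sigma+2\pi n).$$

**Lemma 10.** $\displaystyle\gamma:=\frac B{2Tq_*}+\frac\kappa4V\le q_*^2\coth T$.

*Proof.* **Step 1: $\frac12p_t\ge\gamma$ on the top.** This step adapts Wu's formula for the Taylor sign [Wu].

Fix $\zeta_0$ on the top and put $W_0=W(\zeta_0)$. Let $U$ be the bounded harmonic function in $\Sigma$ with boundary values $|W-W_0|^2$. Then $q^2-|W-W_0|^2+U$ is the bounded harmonic function with boundary values $q^2$, so it is even in $t$. Hence
$$H=p-|W-W_0|^2+U$$
is harmonic, vanishes on the top, and satisfies $H_t=B/(Tq)\ge B/(Tq_*)$ on the bed. By the maximum principle, $H\le B(t-T)/(Tq_*)$.

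Since $|W-W_0|^2$ vanishes to second order at $\zeta_0$, we obtain
$$p_t(\zeta_0)\ge\frac B{Tq_*}+\liminf_{\varepsilon\downarrow0}\frac{U(\zeta_0-i\varepsilon)}\varepsilon .$$
The Poisson kernel of $\Sigma$ for the upper line, evaluated at depth $\varepsilon$ and divided by $\varepsilon$, tends to $N$. By Fatou's lemma, the last term is at least
$$\int_{\mathbb R}N(\sigma)\,|W(\zeta_0+\sigma)-W_0|^2d\sigma\ge\frac\kappa{4\pi}\cdot2\pi V .$$
This proves Step 1.

**Step 2: the first Fourier mode.** The harmonic functions $\operatorname{Im}W$ and $-Ty_s=-\operatorname{Im}(1/W)$ vanish on the bed and on the lateral sides. Their integrals against $\sin s$ over $(0,\pi)$ are therefore $c\sinh t$ and $c'\sinh t$, where
$$c=\int_0^\pi q_s\sin s\,\Big|_{t=0}ds>0,\qquad c'=\int_0^\pi\frac{q_s}{q^2}\sin s\,\Big|_{t=0}ds\ge\frac c{q_*^2}.$$
The Cauchy–Riemann equations and integration by parts give
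$$\int_0^\pi\operatorname{Re}W\cos s\,ds=-c\cosh t,\qquad T\int_0^\pi y\cos s\,ds=c'\sinh t .$$
By bounded convergence, these identities hold at $t=T$.

On the top, (2.2), (3.1) and Step 1 give
$$(\operatorname{Re}W)_s=\tfrac12p_t\,\frac{\sin\theta}q\ge-\gamma Ty_s .$$
So $\operatorname{Re}W+\gamma Ty$ is nondecreasing along the top, and its integral against $\cos s$ is nonpositive. Thus $\gamma c'\sinh T\le c\cosh T$, which proves the lemma. ∎

Lemma 10 and (6.1) give $By_1^3\le2T\coth T\le4\pi h\coth(2\pi h)$. With Lemma 9, this shows that **every Stokes wave satisfies**
$$(\mu^{1/3}-4^{1/3})^3\le4\pi h\coth(2\pi h). \tag{6.3}$$

**Lemma 11.** *There is no extreme wave with $\mu\ge10^5$ and $D\le1.01$.*

*Proof.* Suppose there is one. By (6.3) and $\coth z\le1+1/z$, we have $4\pi h+2>90000$. So $h>7000$.

Since $q_0=0$, (2.2) and (6.1) give $q_1^3\le3\pi B/(2T)\le\frac34Bq_1$. Hence $h-y_1\le\frac34$. By (6.1) again,
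$$T>40000,\qquad 1\le hq_*<1.00011,\qquad(hq_*)^3\coth T<1.0004 .$$

Next we show that $\kappa>0.99$. For $|\sigma|\le1000$ we have $N(\sigma)\ge0.999/(\pi\sigma^2)$. Moreover,
$$\sum_n\frac1{\pi(\sigma+2\pi n)^2}=\frac1{4\pi\sin^2(\sigma/2)}\ge\frac1{4\pi},$$
and the terms with $|\sigma+2\pi n|>1000$ contribute less than $2\cdot10^{-4}$. Hence $\kappa\ge0.999\,(1-8\pi\cdot10^{-4})>0.99$.

Put $\Lambda=\mu/(2T)$ and $w=h^2V$. By (6.1) and (1.2), $\Lambda\ge\mu/(4\pi h)>1/D>0.99$. Multiplying the inequality of Lemma 10 by $h^3q_*$ gives
$$\Lambda+\frac{0.99}4\,w<1.0004 .$$
Hence $\Lambda<1.0004$ and $\sqrt w<0.21$.

We now bound $w$ from below. Write $W=\bar q+\sum_{j\ge1}e_j\cos j\zeta$ with real $e_j$. Then
$$V=\tfrac12\sum_j e_j^2(\cosh^2jT+\sinh^2jT)\ge2\langle(\operatorname{Im}W)^2\rangle_T .$$
By (6.2), $q_0=0$ and the Cauchy–Schwarz inequality,
$$(\bar q^2+V)^2\le\langle q^4\rangle_T=\frac{2B}T\big\langle(\pi-s)\operatorname{Im}W\big\rangle_T\le\frac{2B}T\,\frac\pi{\sqrt6}\sqrt V .$$
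Since $h\bar q\ge1$, this yields $w>0$ and
$$\frac{(1+w)^2}{\sqrt w}\le\frac{4\pi}{\sqrt6}\,\Lambda<5.14 .$$
The left side is decreasing for $0<w<\frac13$, and it exceeds $5.19$ at $\sqrt w=0.21$. This is a contradiction. ∎

**Proof of Theorem 2.** We begin with (b). The inequality $\mu>\mu_0$ says that $(\mu^{1/3}-4^{1/3})^3>2$. So for small $h'$, the parameters $(\mu,h')$ satisfy both (1.4) and $D<1$. By (6.3) there is no Stokes wave for these parameters. By Lemma 8 the degree there is $1$.

By hypothesis, the path from $(\mu,h')$ to $(\mu,h)$ meets no extreme wave. So $\deg\mathcal F_1=\deg\mathcal F_0=1$ at $(\mu,h)$, and Lemma 6 gives a vortex row. If $D>1$, the indices of $\xi_-$ and $\xi_+$ sum to $0$. Then $\mathcal F_0$ has a non-flat zero, which is a smooth wave by Lemma 5.

Part (a) follows from (b) and Lemma 11, since $D$ increases with $h$.

For (c), note that the left side of (1.4) exceeds $2$ and increases with $h$. So (1.4) forces $\mu>\mu_0$, and (6.3) excludes Stokes waves at $(\mu,h')$ for every $h'\le h$. Part (b) now applies. ∎

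## 7. Proof of Theorem 3

Let $u$ be a regular solution and write $q=|\nabla u|$. Let $y_1$ be the lowest height of the free boundary. Let $q_1$ and $q_0$ be the speeds at its lowest and highest points.

The maximum principle gives $u>1-y/y_1$ for $0<y<y_1$. By Hopf's lemma, $q_1>1/y_1$, while $q<1/y_1$ on $y=0$. Thus $y_1^2(A-By_1)>1$. This forces $\mu>27/4$ and $y_1<Y_+$.

Put $\Gamma=\int_{\mathbb T}q(x,0)\,dx$, so that $\Gamma<q_1$. The divergence theorem gives
$$\Gamma=\int_{\partial\{u>0\}}q\,d\mathcal H^1\ge\int_{\partial\{u>0\}}q\,|dy|=\frac4{3B}(q_1^3-q_0^3). \tag{7.1}$$

We claim that $q_0^3\le Bq_1/(4\pi)$.

* For an extreme wave, $q_0=0$.
* For a smooth wave, $\Gamma=2\pi/T$. Estimate (5.1) applies with $\nu=q_0$ and $\vartheta\ne0$. It gives $q_0^3\le B/(2T)=B\Gamma/(4\pi)$.
* For a vortex row, integrate the divergence-free field $(2u_xu_y,\ u_y^2-u_x^2)$ over the fluid. With $n$ the outer normal of $K$, this gives
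$$\int_{\mathbb T}q(x,0)^2dx=-\int_{\partial K}(A-By)\,n_y=B|K| .$$
The Cauchy–Schwarz and isoperimetric inequalities then yield
$$\Gamma^2\le B|K|\le\frac B{4\pi}\mathcal H^1(\partial K)^2\le\frac{B\,\Gamma^2}{4\pi q_0^2}.$$
So $q_0^2\le B/(4\pi)$.

This proves the claim. Combining it with (7.1) and $\Gamma<q_1$, we obtain
$$4\pi(h-Y_+)<4\pi(h-y_1)=\frac{4\pi q_1^2}B\le1+3\pi .$$
Finally, $\coth z\le1+1/z$ and $Y_+>2h/3$ give
$$D\le4\pi(h-Y_+)+\frac{2(h-Y_+)}{Y_+}<2+3\pi .\qquad∎$$
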